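# Atomless $L_p$ spaces and the hyperfinite II$_1$ factor are not pseudofinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le p<\infty$, $p\ne2$. We prove that an infinite-dimensional $L_p$ space has an ultrapower isometric to an ultraproduct of finite-dimensional spaces if and only if it has infinitely many atoms. This settles, for $L_p$ spaces, Henson's question on hyperfinite-dimensional hulls.

The unit ball of $L_p[0,1]$ fails to be pseudofinite even as a bare metric space. Hence the finite model property of $\aleph_0$-categorical $\aleph_0$-stable theories does not extend to continuous logic. The same counting method shows that no II$_1$ factor with property $\Gamma$ is pseudofinite.

## Introduction

This paper concerns the question of which structures of analysis have the same first-order properties as hyperfinite ones.

Following Goldbring and Lopes [7], a bounded metric structure is *pseudofinite* (*pseudocompact*) if it is elementarily equivalent, in continuous logic, to an ultraproduct of finite (compact) structures. By the Keisler–Shelah theorem, this means that one of its ultrapowers is isomorphic to such an ultraproduct. The approximating structures need not satisfy any of its axioms exactly.

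For Banach spaces the problem is older than this terminology. Henson asked whether every Banach space has a nonstandard hull isometric to the hull of a hyperfinite-dimensional space. Moore [14] showed in 1980 that $c_0$ does not, while $\ell_p$ does by Henson [9]. These results leave the question open for $L_p[0,1]$, and we know of no earlier uniformly convex counterexample.

The case of $L_p[0,1]$ is also a test for a general principle. Cherlin, Harrington and Lachlan [4], extending work of Zilber, proved that every $\aleph_0$-categorical $\aleph_0$-stable classical structure is pseudofinite. The basic metric structures with these two properties are Hilbert spaces, atomless probability algebras, and atomless $L_p$ lattices [3]. The first two are pseudocompact [7]. The third is known to violate another part of the classical theory, the $\aleph_0$-categoricity of beautiful pairs [2].

For operator algebras, Farah, Hart and Sherman [6] proved that a II$_1$ factor with property $\Gamma$ is not elementarily equivalent to an ultraproduct of matrix algebras. Arulseelan [1] treats the non-tracial case. In these results the approximating objects are genuine finite-dimensional algebras. Kitaev [11] shows that approximate finite-dimensional C\*-algebras are close to genuine ones, but his theorem concerns the operator norm and a bilinear product.

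Our results are collected in the following theorem.

**Theorem 1.** *Let $1\le p<\infty$, $p\neq2$.*

**(I)** *For an infinite-dimensional real space $X=L_p(\mu)$ the following are equivalent:*

- (a) *$X$ has infinitely many pairwise disjoint atoms;*
- (b) *some ultrapower of $X$ is linearly isometric to an ultraproduct of finite-dimensional normed spaces;*
- (c) *the unit ball of $X$ is pseudocompact as a metric space.*

**(II)** *The unit ball of $L_p[0,1]$ is an $\aleph_0$-categorical $\aleph_0$-stable metric space which is not pseudocompact, and so not pseudofinite.*

**(III)** *No II$_1$ factor with property $\Gamma$ is pseudocompact. This holds even for the reduct consisting of the operator norm unit ball, the $2$-norm distance and multiplication. In particular, the hyperfinite II$_1$ factor is not pseudofinite.*

The negative statements are proved by counting hyperfinite separated sets. The difficulty is that the counts at two different standard distances may have unrelated orders of magnitude. We proceed as follows.

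*Step 1.* Section 1 shows how definable sets and operations in a nonstandard hull are represented by internal ones.

*Step 2.* Section 2 removes the dependence on the distance. In certain groups of unitaries, $N$ points at a small mutual distance yield $N^c$ points at a large one, possibly after restriction to a projection. Only a standard number of multiplications is used, so the infinitesimal errors of the internal operations do not accumulate.

*Step 3.* In Section 3 we choose a vector in $L_p$ with the least possible number of separated components. Each small piece of this vector, once rescaled, has at least as many. We amplify on many disjoint pieces and combine the results with an error-correcting code. This gives the original vector too many components.

*Step 4.* In Section 4 amplification provides a finite, non-zero dimension for the unitary group of a factor. A corner of trace $1/k$ has dimension $o(1/k)$, which is incompatible with property $\Gamma$.

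Theorem 1 is deduced in Section 5.

We work in an $\aleph_1$-saturated nonstandard universe. The internal cardinality of a hyperfinite set $S$ is $|S|$. Numbers are standard unless they are introduced as infinitesimals, internal cardinalities or values of internal functions.

#### Remark

Statement (I) is isometric in nature. Indeed, $L_p[0,1]$ is linearly isomorphic to $\ell_p\oplus_pL_p[0,1]$, which satisfies (a). Hilbert space shows that $p=2$ must be excluded.

It may also look strange that the measure algebra of $[0,1]$ is pseudofinite while $L_p[0,1]$ is not. The atoms of a large finite probability space can have negligible measure. In a normed space they can be rescaled to length one, and Step 3 exploits this rescaling.

## 1. Hulls of totally bounded spaces

In this section $\mathbf Y$ is an internal metric space of limited diameter, $Y$ is its nonstandard hull, and $a\mapsto\hat a$ is the quotient map. We assume that $\mathbf Y$ is *internally totally bounded*. This holds for an ultraproduct of compact spaces, and it passes to internal subsets.

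### 1.1 Liftings

A real function on an internal set *lifts* if it is the standard part of an internal function. A continuous function of finitely many functions that lift also lifts.

**Lemma 2** (Selection). *Let $S,T$ be internal sets, and suppose that $\Phi:S\times T\to[0,\infty)$ lifts. If for each $s$ there is $t$ with $\Phi(s,t)=0$, then there is an internal $\sigma:S\to T$ with $\Phi(s,\sigma(s))=0$ for all $s$.*

**Proof.** Let $\varphi$ be a lifting and $\iota$ a positive infinitesimal. Choose $\sigma(s)$ internally so that $\varphi(s,\sigma(s))\le\inf_t\varphi(s,t)+\iota$. $\square$

### 1.2 Presented sets

A set $A\subseteq Y$ is *presented* if it is the image of an internal set $\mathbf A\subseteq\mathbf Y$.

**Lemma 3.** *Let $A\subseteq Y$ be closed and non-empty, and let $\varphi\ge0$ be an internal function on $\mathbf Y$. Suppose that*

1. *$\varphi(a)\approx0$ whenever $\hat a\in A$;*
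2. *for each $\delta>0$ there is $\gamma>0$ such that $\varphi(a)<\gamma$ implies $\operatorname{dist}(\hat a,A)<\delta$.*

*Then $A$ is presented.*

**Proof.** Let $\gamma_n$ correspond to $\delta=1/n$. Let $P_n(\iota)$ be the internal statement that every $a$ with $\varphi(a)<\gamma_n$ is within $1/n$ of some $b$ with $\varphi(b)\le\iota$. It holds for all standard $\iota>0$. By saturation, one positive infinitesimal $\iota$ satisfies all $P_n(\iota)$.

Put $\mathbf A=\{b:\varphi(b)\le\iota\}$. Its image lies in $A$ by condition 2. If $\hat a\in A$, then $a$ is within $1/n$ of $\mathbf A$ for every $n$, so its internal distance from $\mathbf A$ is infinitesimal. $\square$

### 1.3 Families, nets and codes

A *family* in $A$ is a map $s\mapsto x_s=\widehat{\xi(s)}\in A$, where $\xi$ is internal and has a hyperfinite domain $S$. Its *size* is $|S|$. If $A$ is presented by $\mathbf A$, Lemma 2 allows us to assume that $\xi$ takes values in $\mathbf A$.

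The family is *$\rho$-separated* if $d(x_s,x_{s'})\ge\rho$ for $s\ne s'$. It is a *$\rho$-net* of $A$ if, in addition, every point of $A$ is at distance at most $\rho$ from some $x_s$.

Every non-empty presented set has a $\rho$-net. To obtain one, take an internal $\rho$-separated subset of $\mathbf A$ of the largest cardinality.

We shall also need Gilbert's bound for codes.

**Lemma 4.** *Let $S$ be hyperfinite and $1\le k\le n$. There is an internal $W\subseteq S^n$, with $|W|\ge2^{-n}|S|^k$, whose distinct words agree in fewer than $k$ places.*

**Proof.** At most $2^n|S|^{n-k}$ words agree with a given word in $k$ or more places. Take a maximal internal $W$. $\square$

## 2. Amplification of separated families

### 2.1 The setting

Let $Q$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We regard $L_2(Q)$ as a real Hilbert space with $\langle a,b\rangle=\operatorname{Re}\tau(b^*a)$. We consider a group $G$ of unitaries of one of two kinds:

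- **(A)** $Q=L_\infty(\nu)$ for a probability measure $\nu$, and $G$ consists of all functions with values $\pm1$;
- **(B)** $Q$ is a II$_1$ factor, and $G$ is its unitary group.

**Definition 5.** A *presentation* of $G$ is an internal set $\mathbf G$ with a surjection $a\mapsto\hat a$ onto $G$, such that $(a,b)\mapsto\langle\hat a,\hat b\rangle$ lifts and some internal binary operation on $\mathbf G$ induces the multiplication of $G$.

The internal operation need not be associative. Families in $G$ are defined as in Subsection 1.3, with distances measured by $\|\cdot\|_2$. A product of standard finitely many families is a family.

**Theorem 6.** *For every $\rho\in(0,1]$ there is $c(\rho)>0$ with the following property. Suppose that $G$ has a presentation and contains a $\rho$-separated family of infinite size $N$. Then there are a non-zero projection $q\in Q$, equal to $1$ in case* (B), *and a family $(w_t)$ in $G$ of size at least $N^{c(\rho)}$, such that*
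$$\|(w_t-w_{t'})q\|_2^2\ge\tfrac32\,\tau(q)\qquad(t\ne t').$$

The proof occupies the rest of this section. Let $(x_s)_{s\in S}$ be the given family. Put $\theta=\rho^2/4$, choose $m$ with $(1-\theta/2)^m\le1/100$, and set
$$\varepsilon=\frac{\theta}{40m},\qquad \kappa=\frac{\varepsilon^2}{2},\qquad c(\rho)=\frac\kappa2 .$$

### 2.2 A regular subfamily

**Lemma 7.** *For every $g\in L_2(Q)$, the function $a\mapsto\langle\hat a,g\rangle$ on $\mathbf G$ lifts.*

**Proof.** We may replace $g$ by its projection onto the closed real span of $G$. Take finite real combinations $g_n$ of elements of $G$ with $\|g-g_n\|_2\le1/n$. The corresponding functions have liftings $\ell_n$, and $|\ell_{n'}-\ell_n|\le3/n$ everywhere when $n'\ge n$. Saturation gives an internal $\ell$ with $|\ell-\ell_n|\le3/n$ for all $n$. $\square$

Let $\mathcal K$ be the closed convex hull of $G$ in $L_2(Q)$. It contains $0$ and consists of contractions in $Q$.

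The next lemma uses the energy argument familiar from regularity lemmas. Losing only a power of the size is in the spirit of the stable regularity of Malliaris and Shelah [13].

**Lemma 8.** *There are $f\in\mathcal K$ and an internal $S'\subseteq S$ with $|S'|\ge N^{1/2}$ such that the following holds. Whenever $\|g\|_2\le1$, there is an internal $E(g)\subseteq S'$ with $|E(g)|\le2N^{-\kappa}|S'|$ and*
$$|\langle x_s-f,g\rangle|\le\varepsilon\qquad(s\in S'\setminus E(g)).$$
*Moreover, $\|f\|_2^2\le1-\theta$.*

**Proof.** Starting from $S_0=S$ and $f_0=0$, we construct non-empty internal sets $S_i$ and points $f_i\in\mathcal K$ with
$$|S_i|\ge N^{1-i\kappa},\qquad \|x_s-f_i\|_2^2\le1-i\varepsilon^2\quad(s\in S_i).$$

Suppose there are $g$ with $\|g\|_2\le1$ and a lifting $\ell$ of $s\mapsto\langle x_s-f_i,g\rangle$ such that
$$S_{i+1}=\{s\in S_i:\ell(s)\ge\varepsilon\}$$
has more than $N^{-\kappa}|S_i|$ elements. On this set,
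$$\|x_s-f_i-\varepsilon g\|_2^2\le1-i\varepsilon^2-2\varepsilon^2+\varepsilon^2 .$$
Let $f_{i+1}$ be the point of $\mathcal K$ nearest to $f_i+\varepsilon g$. Passing to this point does not increase the distance to any $x_s$, so the construction continues.

The construction must stop at some $i\le\varepsilon^{-2}$. Put $S'=S_i$ and $f=f_i$. The failure of the supposition for $g$ and for $-g$ provides $E(g)$.

For the last assertion, choose $s\in S'\setminus E(f)$, and then $s'\in S'\setminus E(x_s)$ different from $s$. We have
$$\|f\|_2^2-2\varepsilon\le\langle x_s,f\rangle-\varepsilon\le\langle x_s,x_{s'}\rangle\le1-\rho^2/2=1-2\theta .$$
Since $2\varepsilon\le\theta$, the bound follows. $\square$

### 2.3 Random products

**Lemma 9.** *There are $u_1,\dots,u_m\in G$ and a projection $q$ with $2q-1\in G$ and $\tau(q)\ge\theta/2$, such that $F=u_1f\,u_2f\cdots u_mf$ satisfies*
$$\|Fq\|_2^2\le\tau(q)/100 .$$
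*In case* (B) *we can take $q=1$.*

**Proof.** In case (A), let all $u_j=1$, and let $q$ be the indicator of $\{f^2\le1-\theta/2\}$. Then
$$\theta\le\int(1-f^2)\,d\nu\le\tau(q)+\theta/2,$$
and $f^{2m}\le1/100$ on the support of $q$.

In case (B), let $a\in Q$. By Dixmier's averaging theorem, $\tau(a^*a)1$ lies in the norm closed convex hull of the unitary conjugates of $a^*a$. Since $\|auf\|_2^2=\tau(u^*a^*au\,ff^*)$, we obtain
$$\inf_{u\in G}\|auf\|_2^2\le\|a\|_2^2\,\|f\|_2^2 .$$
So some $u$ satisfies $\|auf\|_2^2\le(1-\theta/2)\|a\|_2^2$. Apply this $m$ times, starting from $a=1$. $\square$

Let $T=(S')^m$. For $t=(s_1,\dots,s_m)\in T$ put
$$w_t=u_1x_{s_1}u_2x_{s_2}\cdots u_mx_{s_m}.$$

**Lemma 10.** *If $\|g\|_2\le1$, then $|\langle w_t-F,g\rangle|\le\tau(q)/10$ for all $t$ outside an internal set of size at most $2mN^{-\kappa}|T|$.*

**Proof.** Put $a_j(t)=u_1x_{s_1}\cdots u_{j-1}x_{s_{j-1}}u_j$ and $b_j=u_{j+1}f\cdots u_mf$. Telescoping gives
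$$\langle w_t-F,g\rangle=\sum_{j=1}^m\Phi_j(t),\qquad \Phi_j(t)=\langle a_j(t)(x_{s_j}-f)b_j,\,g\rangle .$$
We write $\Phi_j$ in two ways:
$$\Phi_j(t)=\langle a_j(t)x_{s_j},gb_j^*\rangle-\langle a_j(t),gb_j^*f^*\rangle=\langle x_{s_j}-f,\ a_j(t)^*gb_j^*\rangle .$$

By the first expression and Lemma 7, $\Phi_j$ has a lifting $\varphi_j$. Thus $D_j=\{t:|\varphi_j(t)|\ge2\varepsilon\}$ is internal.

Fix all coordinates except $s_j$. The vector $g'=a_j(t)^*gb_j^*$ is then fixed and has $2$-norm at most $1$. By the second expression, the corresponding section of $D_j$ lies in $E(g')$. As this holds for every section, $|D_j|\le2N^{-\kappa}|T|$.

Outside $\bigcup_jD_j$, the sum has absolute value at most $2m\varepsilon=\theta/20\le\tau(q)/10$. $\square$

**Proof of Theorem 6.** Fix $t'\in T$. Lemma 9 gives
$$|\langle F,w_{t'}q\rangle|=|\langle Fq,w_{t'}q\rangle|\le\tau(q)/10 .$$
Applying Lemma 10 with $g=w_{t'}q$, we get $\langle w_tq,w_{t'}q\rangle\le\tau(q)/5$ for all $t$ outside an internal set of size at most $2mN^{-\kappa}|T|$.

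The symmetric function
$$\langle w_tq,w_{t'}q\rangle=\tfrac12\langle w_t,w_{t'}\rangle+\tfrac12\langle w_t,w_{t'}(2q-1)\rangle$$
has a symmetric lifting. Join $t$ and $t'$ when this lifting is at least $\tau(q)/4$. In the resulting internal graph each vertex has at most $2mN^{-\kappa}|T|$ neighbours, itself included.

A maximal internal set with no two distinct vertices joined therefore has at least $N^\kappa/(2m)\ge N^{c(\rho)}$ elements. For distinct $t,t'$ in this set,
$$\|(w_t-w_{t'})q\|_2^2=2\tau(q)-2\langle w_tq,w_{t'}q\rangle\ge\tfrac32\tau(q).\qquad\square$$

## 3. Atomless $L_p$ spaces

Fix $1\le p<\infty$, $p\ne2$. We use two classical facts.

- An ultraproduct of $L_p$ lattices, with coordinatewise lattice operations, is an $L_p$ lattice [8].
- The equality $\|y+z\|^p+\|y-z\|^p=2\|y\|^p+2\|z\|^p$ holds in $L_p$ only if $y$ and $z$ are disjoint [12].

**Theorem 11.** *The unit ball $B$ of a non-zero atomless real $L_p$ space is not isometric to the hull of an internally totally bounded metric space.*

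Suppose throughout this section that $B$ is the hull of such a space $\mathbf Y$. Fix $o\in\mathbf Y$ with $\hat o=0$.

For $x\in B$, let $C(x)$ be the closed set of *components* $x1_A$ of $x$, where $A$ is measurable. For $x\neq0$, the formula
$$\nu_x(A)=\|x1_A\|^p/\|x\|^p$$
defines an atomless probability measure, and
$$\|x1_A-x1_{A'}\|=\|x\|\,\nu_x(A\triangle A')^{1/p}.\tag{1}$$

### 3.1 Recognizing components by distances

For vectors $x,y,z,v$ consider the following seven equations:
$$\|v\|=\|x-v\|=\|y-v\|=\|z-v\|=\tfrac12\|x\|,\qquad\|y-z\|=\|x\|,$$
$$\|y\|^p+\|x-y\|^p=\|x\|^p,\qquad\|z\|^p+\|x-z\|^p=\|x\|^p .$$
Let $\Delta(x,y,z,v)$ be the sum of their absolute errors. It depends only on the distances among $0,x,y,z,v$.

**Lemma 12.** *If $y\in C(x)$, then $\Delta(x,y,x-y,x/2)=0$. Conversely, for each $\delta>0$ there is $\gamma>0$ such that $\operatorname{dist}(y,C(x))<\delta$ whenever $x,y,z,v\in B$ and $\Delta(x,y,z,v)\le\gamma$.*

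**Proof.** The first assertion is immediate. For the second, we begin by showing that in any $L_p$ space, $\Delta=0$ implies $|y|\wedge|x-y|=0$.

If $p>1$, metric midpoints are unique, so $x/2=v=(y+z)/2$. Thus $z=x-y$, and
$$\|y+z\|^p+\|y-z\|^p=2\|x\|^p=2\|y\|^p+2\|z\|^p .$$
Hence $y$ and $z$ are disjoint.

If $p=1$, the last two equations give $y=\alpha x$ and $z=\beta x$ for measurable functions $0\le\alpha,\beta\le1$. The equation $\|y-z\|=\|x\|$ forces $|\alpha-\beta|=1$ almost everywhere on the support of $x$. So $\alpha$ takes only the values $0$ and $1$ there.

Now suppose that $\Delta(x_n,y_n,z_n,v_n)\to0$ for sequences in $B$. Applying the above in an ultrapower, we see that $\||y_n|\wedge|x_n-y_n|\|\to0$ along every free ultrafilter. For $A_n=\{|x_n-y_n|<|y_n|\}$ we have
$$|y_n-x_n1_{A_n}|=|y_n|\wedge|x_n-y_n| .$$
Therefore $\operatorname{dist}(y_n,C(x_n))\to0$. $\square$

Write the expression for $\Delta$ with the internal distance of $\mathbf Y$, using $o$ in place of $0$. Let $\varphi(a,b)$ be its internal infimum over the last two variables. With $\delta,\gamma$ as in Lemma 12,
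$$\hat b\in C(\hat a)\ \Rightarrow\ \varphi(a,b)\approx0,\qquad \varphi(a,b)<\gamma\ \Rightarrow\ \operatorname{dist}(\hat b,C(\hat a))<\delta.\tag{2}$$
By Lemma 3, each $C(x)$ is presented by an internal set $\mathbf C(x)$.

### 3.2 Operations on components

For $x\ne0$, we regard an element of $\mathbf C(x)$ with image $x1_A$ as a name for the set $A$, modulo $\nu_x$-null sets.

**Lemma 13.** *Let $0\ne x\in B$.*

1. *The Boolean operations on sets are induced by internal operations on $\mathbf C(x)$.*
2. *Let $x'=\alpha x1_E$ be a non-zero element of $B$, where $\alpha>0$ is a scalar. Then the map $x'1_A\mapsto x1_A$, for $A\subseteq E$, is induced by an internal map $\mathbf C(x')\to\mathbf C(x)$.*

**Proof.** Write $\nu=\nu_x$. By (1), the quantities $\nu(A)$ and $\nu(A\triangle A')$ lift as functions of names. Hence so do $\nu(A\cap A')$ and $\nu(A\setminus A')$. The functions
$$\nu(D\setminus A)+\nu(D\setminus A')+|\nu(D)-\nu(A\cap A')|\qquad\text{and}\qquad1-\nu(D\triangle A)$$
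vanish exactly when $D$ is $A\cap A'$ and the complement of $A$, respectively. Lemma 2 gives assertion 1.

For $A\subseteq E$ and any $D$, we have
$$\frac{\|x1_D-x'1_A\|^p}{\|x\|^p}=\nu(D)+\alpha^p\nu(A)-\bigl(1+\alpha^p-|1-\alpha|^p\bigr)\,\nu(D\cap A).$$
The coefficient in parentheses is positive. The left side, $\nu(D)$ and $\nu(A)$ all lift on $\mathbf C(x')\times\mathbf C(x)$. Therefore $\nu(D\cap A)$ and $\nu(D\triangle A)$ lift there too, and Lemma 2 gives assertion 2. $\square$

Let $G_x$ be the group of $\pm1$-valued functions in $L_\infty(\nu_x)$. Identifying $A$ with $1-2\cdot1_A$, we see that $\mathbf C(x)$ is a presentation of $G_x$. The squared $2$-norm distance between the functions corresponding to $A$ and $A'$ is $4\nu_x(A\triangle A')$.

### 3.3 The least packing number

Put $\eta=4^{-1/p}$ and $\delta=\eta/8$, and fix $\gamma$ as in (2). Let
$$\mathbf Z=\{a\in\mathbf Y:d(o,a)\ge1/2\}.$$
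For $a\in\mathbf Z$, let $P(a)$ be the largest cardinality of an internal subset of $\{b:\varphi(a,b)<\gamma\}$ whose points are at mutual distance at least $\eta\,d(o,a)$.

The function $P$ is internal and takes hypernatural values. It therefore attains a least value $N$ at some $a_0\in\mathbf Z$. Put $x_0=\hat a_0$ and $\nu=\nu_{x_0}$.

**Claim 1.** *Let $a\in\mathbf Z$ and $x=\hat a$. A family $(x1_{A_s})$ satisfying $\nu_x(A_s\triangle A_{s'})>1/4$ for $s\ne s'$ has size at most $P(a)$. Consequently $N$ is infinite.*

**Proof.** By (1) and (2), representatives of the family form one of the sets considered in the definition of $P(a)$. Since $\nu_x$ is atomless, there is any standard finite number of independent sets of measure $1/2$. So every $P(a)$ is infinite. $\dashv$

Put $\rho=2^{-p/2}$ and $c=c(\rho)$.

**Claim 2.** *If $\|x\|=3/4$, then $G_x$ contains a $\rho$-separated family of size $N$.*

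**Proof.** Any representative $a$ of $x$ lies in $\mathbf Z$. Take $N$ points of a set witnessing $P(a)\ge N$. By (2), each is at distance less than $\delta$ from a point of $\mathbf C(x)$, and we choose such points internally.

The resulting components are at mutual distance at least $\eta\|x\|-2\delta\ge\eta\|x\|/2$. By (1), the corresponding sets satisfy
$$4\nu_x(A\triangle A')\ge4(\eta/2)^p=\rho^2.\qquad\dashv$$

Call a set $E$ with $\nu(E)>0$ *rich* if there is a family $(x_01_{A_s})$ of size at least $N^c$ with
$$A_s\subseteq E,\qquad\nu(A_s\triangle A_{s'})\ge\tfrac38\,\nu(E)\quad(s\ne s').$$

**Claim 3.** *Every set $E_0$ with $\nu(E_0)>0$ contains a rich set.*

**Proof.** Choose $\alpha>0$ so that $x=\alpha x_01_{E_0}$ has norm $3/4$. Then $\nu_x$ is $\nu$ conditioned on $E_0$.

By Claim 2 and case (A) of Theorem 6, there are a set $E\subseteq E_0$ of positive measure and a family $(x1_{A_s})$ of size at least $N^c$ such that
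$$4\,\nu_x\bigl((A_s\triangle A_{s'})\cap E\bigr)\ge\tfrac32\,\nu_x(E)\qquad(s\ne s').$$
By Lemma 13, the vectors $x_01_{A_s\cap E}$ form a family. This family shows that $E$ is rich. $\dashv$

### 3.4 Too many components

**Proof of Theorem 11.** Fix an integer $k\ge2/c$. By Claim 3 and atomlessness, a maximal disjoint collection of rich sets of measure at most $1/(10k)$ covers almost everything. Choose finitely many of them, $E_1,\dots,E_n$, with total measure at least $9/10$. In particular $n\ge k$.

Index a witnessing family $(x_01_{A^i_s})$ for each $E_i$ by the same set $S=\{1,\dots,\lceil N^c\rceil\}$. Take $W\subseteq S^n$ from Lemma 4. Since $n$ is standard and $N$ is infinite,
$$|W|\ge2^{-n}N^{ck}\ge2^{-n}N^2>N .$$

For $w\in W$ put $A_w=\bigcup_{i\le n}A^i_{w(i)}$. By Lemma 13, $(x_01_{A_w})_{w\in W}$ is a family. Two distinct words agree in fewer than $k$ places, and the corresponding sets $E_i$ have total measure at most $1/10$. Hence
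$$\nu(A_w\triangle A_{w'})\ge\tfrac38\left(\tfrac9{10}-\tfrac1{10}\right)=\tfrac3{10}>\tfrac14 .$$
Claim 1 now gives $|W|\le P(a_0)=N$, a contradiction. $\square$

**Corollary 14.** *Theorem 11 also holds for $\ell_p^r\oplus_pZ$, where $r$ is finite and $Z$ is a non-zero atomless real $L_p$ space.*

**Proof.** Suppose that the unit ball of this space is such a hull. Let $e_1,\dots,e_r$ be the unit vectors of $\ell_p^r$. For $x=(\xi,z)$ in the ball, put
$$\Phi(x)=\sum_i\bigl|\|x+e_i\|^p-\|x-e_i\|^p\bigr|=\sum_i\bigl((1+|\xi_i|)^p-(1-|\xi_i|)^p\bigr).$$
This function lifts, vanishes when $\xi=0$, and is at least $2\sum_i|\xi_i|$. By Lemma 3 the unit ball of $Z$ is presented. It is then the hull of an internally totally bounded space, contrary to Theorem 11. $\square$

## 4. Factors with property $\Gamma$

We use property $\Gamma$ in Dixmier's form [5]. A II$_1$ factor $M$ has it if, for all $k\ge1$, $\delta>0$ and $x_1,\dots,x_r\in M$, there are orthogonal projections $p_1,\dots,p_k$ of trace $1/k$ with
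$$\Bigl\|x_j-\sum_ip_ix_jp_i\Bigr\|_2\le\delta\qquad(j\le r).$$

**Theorem 15.** *Let $M$ be a II$_1$ factor, and let $B$ be its operator norm unit ball with the $2$-norm distance. Suppose that $B$ is the hull of an internally totally bounded space $\mathbf Y$, and that multiplication is induced by an internal operation on $\mathbf Y$. Then $M$ does not have property $\Gamma$.*

We keep these hypotheses throughout the section. For matrices, estimates of this kind go back to von Neumann [15], and they underlie Voiculescu's treatment of property $\Gamma$ by free entropy [16]. They rest on volume computations, which are unavailable here. Theorem 6 takes their place.

Recall that a contraction $y$ in a finite von Neumann algebra with unit $e$ can be written as $u|y|$ with $u$ unitary. It is then the average of the two unitaries $u\bigl(|y|\pm i(e-|y|^2)^{1/2}\bigr)$. Also, since $(1-t)^2\le1-t^2$ on $[0,1]$,
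$$\|y-u\|_2^2\le\tau(e)-\|y\|_2^2.\tag{3}$$

### 4.1 The dimension of a corner

For each $k$, fix a unital system of $k\times k$ matrix units $(e_{ij})$ in $M$, and write $e=e_{11}$. Let $U_k$ be the unitary group of $eMe$, with the $2$-norm of the normalized trace $k\tau$. Thus $U_1$ is the unitary group of $M$.

**Lemma 16.** *Each $U_k$ is presented in $B$ by an internal set which is a presentation in the sense of Definition 5.*

**Proof.** The function $\|x-exe\|_2+\tau(e)-\|exe\|_2^2$ lifts and vanishes on $U_k$. By (3), Lemma 3 applies to it. Lemma 2 moves products back into the resulting internal set. Inner products lift by polarization. $\square$

A *linear family* is a standard finite real linear combination of families in $B$ with a common index set.

**Lemma 17.** *Let $y^1,\dots,y^r$ be linear families indexed by $S$, and let $z^1,\dots,z^r$ be linear families indexed by $T$. Suppose that*

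1. *$\max_j\|y^j_s-y^j_{s'}\|_2>2\delta$ whenever $s\ne s'$;*
2. *for each $s$ there is $t$ with $\max_j\|y^j_s-z^j_t\|_2\le\delta$.*

*Then $|S|\le|T|$.*

**Proof.** Inner products on $B$ lift, so $(\max_j\|y^j_s-z^j_t\|_2-\delta)_+$ lifts. The internal map $S\to T$ given by Lemma 2 is injective by condition 1. $\square$

Let $N_0$ be the size of a fixed $\frac13$-net of $U_1$. It is infinite, since $M$ contains any finite number of pairwise orthogonal unitaries. We measure non-empty hyperfinite sets by the coarse pseudofinite dimension (see Hrushovski [10])
$$\dim S=\operatorname{st}\frac{\log|S|}{\log N_0}\in[0,\infty].$$
Let $h_k(\rho)$ be the supremum of $\dim S$ over all $\rho$-separated families $(x_s)_{s\in S}$ in $U_k$.

**Lemma 18.** *For all $k$ and $0<\rho\le1$ we have $h_k(\rho)\le h_k(1)/c(\rho)$. Moreover, $h_1(1)>0$ and $h_1(\rho)<\infty$.*

**Proof.** Families of finite size have dimension $0$, so the first assertion follows from case (B) of Theorem 6. Lemma 17, applied with the fixed net, gives $h_1(1)\le1$. The net itself gives $h_1(1/3)\ge1$. The remaining assertions now follow from the first. $\square$

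For $u=(u_1,\dots,u_k)\in U_k^k$, define the unitary $\operatorname{diag}(u)=\sum_ie_{i1}u_ie_{1i}$. The number $\|\operatorname{diag}(u)-\operatorname{diag}(u')\|_2^2$ is the average of the squared distances between $u_i$ and $u_i'$ in $U_k$.

### 4.2 Small corners

**Proposition 19.** *We have $k\,h_k(1)\to0$ as $k\to\infty$.*

**Proof.** Let $J$ be a positive even integer, and let $k>2^{J+1}$. Consider a $1$-separated family in $U_k$, indexed by $S$. By Lemma 4, there is an internal $W\subseteq S^{kJ}$ with
$$|W|\ge2^{-kJ}|S|^{kJ/2}$$
whose distinct words differ in more than half of their places.

Split $w\in W$ into $J$ blocks of length $k$. Through the given family, the $j$th block determines a block diagonal unitary $d_j(w)$. Let $z=\sum_ie_{i+1,i}$, with indices modulo $k$, and define the linear family
$$y_w=J^{-1/2}\sum_{j=1}^Jd_j(w)\,z^{2^j}.$$
The unitary $z$ normalizes the block diagonal algebra, and $\tau(dz^l)=0$ whenever $d$ is block diagonal and $k\nmid l$. So terms with different $j$ are orthogonal, and
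$$\|y_w-y_{w'}\|_2^2=\frac1J\sum_j\|d_j(w)-d_j(w')\|_2^2\ge\frac12\qquad(w\ne w').$$

Next comes the usual fourth moment estimate for a lacunary sum. In the expansion of $\tau(y_w^*y_wy_w^*y_w)$, the term with indices $j_1,j_2,j_3,j_4$ vanishes unless $k$ divides $2^{j_2}+2^{j_4}-2^{j_1}-2^{j_3}$. As $k>2^{J+1}$, this forces $\{j_1,j_3\}=\{j_2,j_4\}$ as multisets. There are at most $2J^2$ such terms, each of modulus at most $J^{-2}$. Hence
$$\tau(|y_w|^4)\le2 .$$

Replace $|y_w|$ by $\min(|y_w|,4)$ in the polar decomposition of $y_w$. Since $(t-4)_+\le t^2/16$, this changes $y_w$ by at most $\sqrt2/16<1/10$ in $2$-norm. The new element has operator norm at most $4$, so it equals $2(v+v')$ for some unitaries $v,v'$.

Let $(v_t)_{t\in T}$ be a $\frac1{40}$-net of $U_1$. Every $y_w$ is then within $1/5$ of some $2(v_t+v_{t'})$. Since $2/5<1/\sqrt2$, Lemma 17 gives $|W|\le|T|^2$. Taking dimensions, we obtain
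$$k\,h_k(1)\le\frac{4\,h_1(1/40)}{J}.$$
The numerator is finite by Lemma 18, and $J$ is arbitrary. $\square$

### 4.3 The effect of property $\Gamma$

**Proposition 20.** *If $M$ has property $\Gamma$, then $h_1(1)\le k\,h_k(1/10)$ for every $k$.*

**Proof.** Let $(x_s)_{s\in S}$ be a $1$-separated family in $U_1$. Take $\frac1{10}$-nets of $U_1$ and $U_k$, indexed by $T$ and $R$ respectively. Fix $r\ge1$.

Given $s_1,\dots,s_r\in S$, choose projections $p_i$ as in the definition of $\Gamma$ for $x_{s_1},\dots,x_{s_r}$ and $\delta=1/20$. Put $y_j=\sum_ip_ix_{s_j}p_i$. This is a contraction and an orthogonal projection of $x_{s_j}$, so
$$1-\|y_j\|_2^2=\|x_{s_j}-y_j\|_2^2\le(1/20)^2 .$$
By (3), $x_{s_j}$ is within $1/10$ of a unitary in $\bigoplus_ip_iMp_i$.

Choose a unitary $v$ with $ve_{ii}v^*=p_i$ for all $i$. There are then $u^1,\dots,u^r\in U_k^k$ with
$$\|x_{s_j}-v\operatorname{diag}(u^j)v^*\|_2\le1/10\qquad(j\le r).$$
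Replace $v$, $v^*$ and the $kr$ entries of the $u^j$ by nearby points of the nets. Each error becomes at most $4/10$.

The approximating $r$-tuples form linear families indexed by $T^2\times R^{kr}$. Since $8/10<1$, Lemma 17 gives $|S|^r\le|T|^2|R|^{kr}$. Therefore
$$\dim S\le\frac2r\,h_1(1/10)+k\,h_k(1/10).$$
As $h_1(1/10)$ is finite, we can let $r\to\infty$. $\square$

**Proof of Theorem 15.** If $M$ had property $\Gamma$, then Lemma 18 and Proposition 20 would give
$$0<h_1(1)\le\frac{k\,h_k(1)}{c(1/10)}\qquad\text{for all }k.$$
This contradicts Proposition 19. $\square$

## 5. Proof of the main theorem

Suppose that a structure is pseudocompact, so that one of its ultrapowers is isomorphic to an ultraproduct of compact structures. Taking a further ultrapower of both sides by a free ultrafilter on $\mathbb N$, we may assume that the ultraproduct is formed by a countably incomplete ultrafilter.

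It is then the hull of an internally totally bounded space in an $\aleph_1$-saturated universe, and its operations are induced by internal ones. So the preceding sections apply.

*Statement* (I). By Henson's classification [9], any two $L_p$ spaces with infinitely many disjoint atoms are elementarily equivalent, and so have isometric ultrapowers. An ultraproduct of the spaces $\ell_p^n$ by a free ultrafilter on $\mathbb N$ is such a space. This proves (a)$\Rightarrow$(b).

The implication (b)$\Rightarrow$(c) holds because finite-dimensional balls are compact.

If (a) fails, then $X=\ell_p^r\oplus_pZ$ with $r$ finite and $Z$ non-zero and atomless. Every ultrapower of $X$ has the form $\ell_p^r\oplus_pZ_{\mathcal U}$. The space $Z_{\mathcal U}$ is atomless, since a vector can be split coordinatewise into two disjoint parts of equal norm. By Corollary 14, (c) fails.

*Statement* (II). The theory of atomless $L_p$ lattices is $\aleph_0$-categorical and $\aleph_0$-stable [3, Section 17]. Both properties pass to reducts, in particular to the unit ball as a metric space. This ball is not pseudocompact by (I).

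*Statement* (III). An ultrapower of the unit ball of a II$_1$ factor is the unit ball of its tracial ultrapower, which is again a II$_1$ factor. Property $\Gamma$ passes to the ultrapower, because the projections can be chosen coordinatewise. Theorem 15 therefore excludes pseudocompactness. Finally, the hyperfinite II$_1$ factor has property $\Gamma$. $\square$

## References

1. J. Arulseelan, A note on pseudofinite W\*-probability spaces, arXiv:2601.06455.
2. I. Ben Yaacov, A. Berenstein and C. W. Henson, Almost indiscernible sequences and convergence of canonical bases, *J. Symbolic Logic* 79 (2014), 460–484.
3. I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, Model theory for metric structures, in: *Model Theory with Applications to Algebra and Analysis*, vol. 2, Cambridge University Press, 2008, 315–427.
4. G. Cherlin, L. Harrington and A. H. Lachlan, $\aleph_0$-categorical, $\aleph_0$-stable structures, *Ann. Pure Appl. Logic* 28 (1985), 103–135.
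5. J. Dixmier, Quelques propriétés des suites centrales dans les facteurs de type II$_1$, *Invent. Math.* 7 (1969), 215–225.
6. I. Farah, B. Hart and D. Sherman, Model theory of operator algebras III: elementary equivalence and II$_1$ factors, *Bull. London Math. Soc.* 46 (2014), 609–628.
7. I. Goldbring and V. C. Lopes, Pseudofinite and pseudocompact metric structures, *Notre Dame J. Formal Logic* 56 (2015), 493–510.
8. S. Heinrich, Ultraproducts in Banach space theory, *J. Reine Angew. Math.* 313 (1980), 72–104.
9. C. W. Henson, Nonstandard hulls of Banach spaces, *Israel J. Math.* 25 (1976), 108–144.
10. E. Hrushovski, On pseudo-finite dimensions, *Notre Dame J. Formal Logic* 54 (2013), 463–495.
11. A. Kitaev, Almost-idempotent quantum channels and approximate C\*-algebras, arXiv:2405.02434.
12. J. Lamperti, On the isometries of certain function-spaces, *Pacific J. Math.* 8 (1958), 459–466.
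13. M. Malliaris and S. Shelah, Regularity lemmas for stable graphs, *Trans. Amer. Math. Soc.* 366 (2014), 1551–1585.
14. L. C. Moore, Jr., Hyperfinite-dimensional subspaces of the nonstandard hull of $c_0$, *Proc. Amer. Math. Soc.* 80 (1980), 597–603.
15. J. von Neumann, Approximative properties of matrices of high finite order, *Portugaliae Math.* 3 (1942), 1–62.
16. D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory III, *Geom. Funct. Anal.* 6 (1996), 172–199.
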